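\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[Sharp Li--Yau estimates]{Sharp Li--Yau estimates on $RCD^*(-K,N)$ metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}_\beta}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Sn}{\mathsf{S}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\begin{abstract}
We prove a local Li--Yau estimate for weak solutions of the heat equation on $RCD^*(-K,N)$ spaces, with the optimal curvature constant $(N-1)K/4$ in place of $NK/4$. It is derived from a nonlocal Li--Yau inequality which is an equality for the hyperbolic heat kernel. The same inequality shows that the heat kernel, divided by the on-diagonal hyperbolic heat kernel, is nondecreasing in time. The full pointwise comparison with hyperbolic space, asked for by Yu and Zhao, is shown to be false.
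\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Li--Yau inequality \cite{ly86} controls the gradient of a positive solution $u$ of the heat equation by its time derivative. Zhang and Zhu proved the following local form of it on metric measure spaces. We write $f=\ln u$.

\begin{thm}[Zhang--Zhu \cite{zz16}]\label{thm-zz}
Let $(X,d,\mu)$ satisfy $RCD^*(-K,N)$ with $K\gs0$, and let $u$ be a positive locally weak solution of the heat equation on $B_{2R}\times(0,T_*)$. If $T<T_*$, $\alpha>1$ and $\theta\in(0,1)$, then a.e.\ on $B_R\times(\theta T,T]$,
\begin{equation*}
\begin{split}
|\nabla f|^2-\alpha\,\partial_tf\ls{}&\max\Big\{1,\frac12+\frac{KT}{2(\alpha-1)}\Big\}\frac{N\alpha^2}{2\theta^2T}\\
&+\frac{C_N\alpha^4}{R^2(\alpha-1)(1-\theta)\theta^2}+\frac{C_N\alpha^2}{\theta^2}\Big(\frac{\sqrt K}{R}+\frac1{R^2}\Big).
\end{split}
\end{equation*}
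\end{thm}

Put $\beta=1/\alpha$. As $R,T\to\infty$, this bounds $\beta|\nabla f|^2-\partial_tf$ by $NK/(4(1-\beta))$, the constant of Davies \cite{dav89}. The global estimate has been refined by many authors, among them Hamilton \cite{ham93}, Bakry--Qian \cite{bq99} and Li--Xu \cite{lx11}. The inequality of Bakry--Bolley--Gentil \cite{bbg17} implies all of these, and it has the same large-time constant. For $RCD^*$ spaces see \cite{gm14,jia15}. On closed manifolds one may take $\beta=1$, with constants depending on the diameter \cite{zha21,swz23}. A curvature-free theory has recently been developed by Baudoin--Yang \cite{by26}.

Finding a sharp estimate for $K>0$ is a well-known problem \cite[Problem 10.5]{cln06}. Using formulas for the heat kernel, Yu and Zhao \cite{yz18a} (see also \cite{yz18b}) proved on the hyperbolic space $\Hy^n$ that
\begin{equation}\label{yz}
\beta|\nabla f|^2-\partial_tf\ls\frac{(n-1)^2}{4(1-\beta)}+\frac n{2t}
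\end{equation}
for odd $n$, and the same with $\frac{n+1}{2t}$ for even $n$. For a complete manifold $M$, let $\gamma_M(\beta,t)$ be the supremum of the left-hand side at time $t$, over all points and all positive solutions. They asked whether
\begin{equation}\label{question}
Ric(M^n)\gs-(n-1)\quad\Longrightarrow\quad\gamma_M(\beta,t)\ls\gamma_{\Hy^n}(\beta,t).
\end{equation}
To our knowledge, even the constant $(n-1)^2$ in \eqref{yz} was not known for general $M$.

Our approach has two ingredients. To state them, scale the metric so that $K=N-1$, and put $\rho=(N-1)/2$ and $D=\sqrt{\Delta+\rho^2}$. The operators
\[
\Sn_t:=e^t\,\frac{\sinh(2tD)}{D},\qquad \CC_t:=e^t\cosh(2tD)+\rho\,\Sn_t
\]
are entire functions of $\Delta$ and are bounded on $L^2(X)$. We write $H_t$ for the heat flow and $H_t(x,y)$ for its kernel. The first ingredient is a Li--Yau inequality for which hyperbolic space is exactly extremal.

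\begin{thm}\label{thm-nonlocal}
Let $(X,d,\mu)$ satisfy $RCD^*(-(N-1),N)$ with $N\in(1,\infty)$. Let $u=H_tu_0$ with $0\ls u_0\in L^2(X)$, or let $u=H_t(\cdot,y)$. Then, for every $t>0$,
\begin{equation}\label{nonlocal}
\sqrt{u^2+|\nabla\Sn_tu|^2}\ls\CC_tu\qquad\mu\text{-a.e.}
\end{equation}
For the heat kernel of $\Hy^N$, equality holds at all points and all times.
\end{thm}

If \eqref{nonlocal} is rescaled to curvature $-\varepsilon^2$, its term of order $\varepsilon^2$ is the classical inequality $|\nabla f|^2-\partial_tf\ls N/(2t)$.

The second ingredient is a sharp bound for the time derivative. Let
\[
h(t):=\int_0^\infty e^{-t(\lambda^2+\rho^2)}\varpi(\lambda)\,d\lambda,\qquad\varpi(\lambda):=\Big|\frac{\Gamma(\rho+i\lambda)}{\Gamma(i\lambda)}\Big|^2.
\]
For integer $N$, this is a constant multiple of the on-diagonal heat kernel of $\Hy^N$.

\begin{thm}\label{thm-mono}
Let $(X,d,\mu)$ be as in Theorem \ref{thm-nonlocal}. For all $x,y\in X$, the function $t\mapsto H_t(x,y)/h(t)$ is nondecreasing. Moreover,
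\begin{equation}\label{mono}
-\partial_t\ln H_t(x,y)\ls-\frac{h'(t)}{h(t)}\ls\frac{(N-1)^2}4+\frac{\max\{N,3\}}{2t}.
\end{equation}
\end{thm}

On a manifold, this is a monotone form of the on-diagonal Cheeger--Yau bound \cite{cy81}. Since $\gamma_M$ is determined by the heat kernel \cite[Theorem 1.1]{yz18a}, it also proves \eqref{question} for $\beta=0$.

Our main result is the following improvement of Theorem \ref{thm-zz}.

\begin{thm}\label{thm-main}
Let $(X,d,\mu)$ satisfy $RCD^*(-K,N)$ with $K\gs0$ and $N\in(1,\infty)$. Let $u$ be a positive locally weak solution of the heat equation on $B_{2R}\times(0,T_*)$. Then, for every $\beta\in[0,1)$, we have a.e.\ on $B_R\times(0,T_*)$
\begin{equation}\label{main}
\beta|\nabla f|^2-\partial_tf\ls\frac{(N-1)K}{4(1-\beta)}+\frac{\max\{N,12\}}{2t}+\frac{C_N}{1-\beta}\Big(\frac{\sqrt K}R+\frac1{R^2}\Big),
\end{equation}
where $C_N$ depends only on $N$.
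\end{thm}

The first term is optimal for all $N$, $K$ and $\beta$. Indeed, put $\rho=\frac12\sqrt{(N-1)K}$ and $p=\rho/(1-\beta)$. The line with measure $e^{2\rho x}dx$ is an $RCD^*(-K,N)$ space, and $u=e^{-px+p(p-2\rho)t}$ satisfies $\beta|\nabla f|^2-\partial_tf=\rho^2/(1-\beta)$. For $N\gs12$ the second term is optimal as well, as one sees from the hyperbolic heat kernel when $t\to0$. In these dimensions, \eqref{yz} therefore holds on every space with the same curvature and dimension bounds.

Letting $R\to\infty$ and optimizing in $\beta$ gives the following.

\begin{cor}\label{cor-global}
Let $X$ be as in Theorem \ref{thm-main}. Every positive solution on $X\times(0,T_*)$ satisfies a.e.
\[
|\nabla f|\ls\frac{\sqrt{(N-1)K}}2+\sqrt{\partial_tf+\frac{(N-1)K}4+\frac{\max\{N,12\}}{2t}},
\]
and the radicand is nonnegative.
\end{cor}

For harmonic $u$ this yields the sharp form $|\nabla f|\ls\sqrt{(N-1)K}$ of Yau's estimate, which is proved in \cite{zz16} by a separate argument.

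Our last result answers \eqref{question} in the negative. Thus the hyperbolic heat kernel is extremal for the nonlocal inequality \eqref{nonlocal}, but not for the pointwise one.

\begin{thm}\label{thm-counter}
Let $n\gs3$ and $M=(0,\infty)\times S^{n-1}$, with the metric $z^{-2}(dz^2+g_{S^{n-1}})$. Then $M$ is complete and has sectional curvature $\gs-1$. There are $\beta<1$, arbitrarily close to $1$, such that $\gamma_M(\beta,t)>\gamma_{\Hy^n}(\beta,t)$ for all large $t$.
\end{thm}

One point is left open. The number $12$ in \eqref{main} cannot be lowered below $3$, since $h(t)\sim ct^{-3/2}e^{-\rho^2t}$ as $t\to\infty$. For $\beta=0$, \eqref{mono} gives the value $3$ in the global estimate. We do not know whether $3$ suffices for $\beta>0$.

The proofs use several classical devices. These are the bundle $\R\oplus TX$ with its Lorentzian metric, familiar from tractor calculus \cite{beg94}, the passage between heat and wave equations \cite{cgt82}, the Appell transform \cite{wid75}, and balayage. Other borrowed ideas are credited where they are used.

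\section{Preliminaries}

We use the definitions of \cite{zz16}. From now on $K>0$ and $N\in(1,\infty)$, and we set
\[
m=N-1,\qquad\rho^2=mK/4,\qquad\nu=\max\{N,12\}.
\]
In Sections 3--5 we scale so that $K=m$; then $\rho=m/2$. Constants $C$ depend only on $N$, unless stated otherwise. Locally weak solutions are locally H\"older continuous \cite{stu96}.

\subsection{The heat flow}
By \cite[Theorem 1.2]{jlz16} and scaling,
\begin{equation}\label{gauss}
C^{-1}e^{-\frac{d^2(x,y)}{3t}-CKt}\ls\mu\big(B_{\sqrt t}(y)\big)H_t(x,y)\ls Ce^{-\frac{d^2(x,y)}{5t}+CKt}.
\end{equation}
The same upper bound holds for $t|\partial_tH_t|$ and $\sqrt t\,|\nabla H_t|$, by \cite[Corollary 1.2 and its proof]{jlz16}. The Bishop--Gromov inequality gives
\[
\mu(B_{\sqrt t}(y))\ls C(t/s)^{N/2}e^{CKt}\mu(B_{\sqrt s}(y)),\qquad s\ls t.
\]

Consequently $\|\Delta H_t\|_{L^p\to L^p}\ls C/t$ for $Kt\ls1$ and $1\ls p\ls\infty$, and so $\|\Delta^jH_t\|_{L^p\to L^p}\ls(Cj/t)^j$. The power series of $\cosh(sD)H_t$ and $D^{-1}\sinh(sD)H_t$ therefore converge in operator norm on every $L^p$.

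Let
\[
\A=\{H_\epsilon g:\ \epsilon>0,\ g\in L^1\cap L^\infty\},
\]
and let $\A_+$ be the subset for which $g\gs0$ and $g\not\equiv0$. It contains the functions $H_\epsilon(\cdot,y)$ and is dense in the nonnegative cone of $L^2(X)$. For $u_0\in\A$, the map
\[
(s,t)\mapsto D^{-1}\sinh(sD)H_tu_0
\]
takes values in $\A$. It is smooth on $\R\times[0,\infty)$ with respect to the norms of $L^1$, $L^\infty$, $W^{1,2}$ and $Lip$.

\subsection{The Bochner formula}
A \emph{test function} is a bounded Lipschitz function $v\in D(\Delta)$ with $\Delta v\in W^{1,2}(X)$. Elements of $\A$ are test functions. We need the following form of the Bochner inequality, due to Han \cite[Proposition 3.2 and Theorem 3.3]{han18} and based on \cite{sav14,gig18}.

\begin{lem}\label{lem-boch}
Let $v$ be a test function. Then $|\nabla v|^2\in W^{1,2}(X)$, $\nabla|\nabla v|^2=2\Hess v(\nabla v)$, and
\[
\frac12\Delta|\nabla v|^2\gs\ip{\nabla v}{\nabla\Delta v}-K|\nabla v|^2+|\Hess v|^2+\frac{(\Delta v-{\rm tr}\Hess v)^2}{N-n}
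\]
weakly, against nonnegative functions in $W^{1,2}\cap L^1\cap L^\infty$. Here $n\ls N$ is the local dimension. Where $n=N$, we have $\Delta v={\rm tr}\Hess v$ and the last term is omitted.
\end{lem}

Since $b^2/(N-n)\gs-2cb-(N-n)c^2$, every bounded function $c$ satisfies
\begin{equation}\label{boch}
\frac12\Delta|\nabla v|^2\gs\ip{\nabla v}{\nabla\Delta v}-K|\nabla v|^2+|\Hess v+c\,{\rm Id}|^2-2c\Delta v-Nc^2.
\end{equation}

\section{A sharp nonlocal Li--Yau inequality}

\begin{proof}[Proof of Theorem \ref{thm-nonlocal}]
First let $u_0\in\A_+$. Put $u=H_tu_0$, $w=\CC_tu$ and $v=\Sn_tu$. Using $D^2=\Delta+\rho^2$ and $2\rho=m$, we compute
\begin{equation}\label{system}
(\partial_t-\Delta)w=Nw+2\Delta v,\qquad(\partial_t-\Delta)v=2w-(m-1)v,
\end{equation}
with $w(0)=u_0$ and $v(0)=0$. For $\delta>0$ set
\[
G=\big((u+\delta)^2+|\nabla v|^2\big)^{1/2},\qquad E=\Hess v+G\,{\rm Id}.
\]
By \eqref{system} and \eqref{boch} with $c=G$, we have in the weak sense
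\begin{equation*}
\begin{split}
G(\partial_t-\Delta)G-|\nabla G|^2&=\tfrac12(\partial_t-\Delta)G^2\\
&\ls-|\nabla u|^2-|E|^2+|\nabla v|^2+2\ip{\nabla v}{\nabla w}+2G\Delta v+NG^2.
\end{split}
\end{equation*}
On the other hand, $G(\nabla G+\nabla v)=(u+\delta)\nabla u+E(\nabla v)$. The Cauchy--Schwarz inequality gives
\[
|\nabla G+\nabla v|^2\ls|\nabla u|^2+|E|^2.
\]
Combining the two inequalities,
\[
(\partial_t-\Delta)G\ls NG+2\Delta v+\frac2G\ip{\nabla v}{\nabla(w-G)}.
\]
Since $|\nabla v|\ls G$, the function $F=G-w-\delta e^{Nt}$ satisfies
\[
(\partial_t-\Delta)F\ls NF+2|\nabla F|,\qquad F(0)=0.
\]
For $t>0$, the function $F_+$ lies in $W^{1,2}\cap L^\infty$ and vanishes outside a set of finite measure. Testing with $F_+$, which amounts to testing \eqref{boch} with $F_+/G$, we get
\[
\frac d{dt}\int F_+^2\,d\mu\ls2(N+1)\int F_+^2\,d\mu.
\]
Also $F_+\ls|G-\delta-w|$, which tends to $0$ in $L^2$ as $t\to0$. Hence $F\ls0$, and $\delta\to0$ gives \eqref{nonlocal}.

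The operators $\CC_tH_t$ and $\nabla\Sn_tH_t$ are bounded on $L^2$, so the case $u_0\in L^2$ follows by density. For the heat kernel, take $u_0=H_\epsilon(\cdot,y)$ and let $\epsilon\to0$.

Finally, let $u(r,t)$ be the heat kernel of $\Hy^N$, and put
\[
w=u\cosh r,\qquad v=\int_r^\infty u(s,t)\sinh s\,ds.
\]
Then $\Delta v=-Nu\cosh r-u_r\sinh r$, and two integrations by parts give
\[
\partial_tv=-u_r\sinh r-(m-1)(w+v).
\]
It follows that $(w,v)$ solves \eqref{system}. The spherical transform turns \eqref{system} into a linear system of ordinary differential equations, with initial value $(1,0)$. By uniqueness, $w=\CC_tu$ and $v=\Sn_tu$. Since $|\nabla v|=u\sinh r$, equality holds in \eqref{nonlocal}.
\end{proof}

For $u_0\in\A_+$ we now know that $w\gs0$. The second equation of \eqref{system} then gives
\begin{equation}\label{vpos}
\Sn_tH_tu_0\gs0.
\end{equation}

\section{The maximum principle on a strip}

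\subsection{Reduction to one space dimension}
In this section and the next, fix $u_0,\varphi\in\A_+$. Let $u=H_tu_0$ and
\[
M(t)=\int\varphi u\,d\mu,\qquad q(t)=\frac{M'(t)}{M(t)},\qquad p(t)=\frac1{M(t)}\int\varphi|\nabla u|\,d\mu.
\]
The function $V(s,t)=e^{\rho^2t}D^{-1}\sinh(sD)u(t)$ satisfies
\[
V_t=V_{ss},\qquad V(0,t)=0,\qquad V_s(0,t)=e^{\rho^2t}u.
\]
If $\Phi_t=\Phi_{ss}$, then the Appell transform
\[
\widehat\Phi(\xi,\tau)=t^{1/2}e^{t\xi^2}\Phi(2t\xi,t),\qquad\tau=-\frac1{4t},
\]
satisfies $\widehat\Phi_\tau=\widehat\Phi_{\xi\xi}$. We always relate $t$ and $\tau$ in this way, so that $\partial_\tau=4t^2\partial_t$.

Fix a measurable vector field $e$ with $|e|\ls1$. Let $W$, $\Omega$ and $Z$ be the Appell transforms of
\[
\int\varphi V\,d\mu,\qquad\int\varphi(V_s+\rho V)\,d\mu,\qquad\int\varphi\ip{e}{\nabla V}\,d\mu.
\]
They solve the heat equation on the strip $[0,1]\times(-\infty,0)$. Together with their $\xi$-derivatives, they tend to $0$ uniformly as $\tau\to-\infty$. Put $U(\tau)=t^{1/2}e^{\rho^2t}M(t)$. At $\xi=0$ we have
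\begin{equation}\label{left}
\begin{gathered}
\Omega=U,\qquad\Omega_\xi=mtU,\qquad W=0,\qquad W_\xi=2tU,\\
Z=0,\qquad Z_\xi=\frac{2tU}{M}\int\varphi\ip{e}{\nabla u}\,d\mu.
\end{gathered}
\end{equation}
At $\xi=1$, the inequalities \eqref{vpos} and \eqref{nonlocal} give
\begin{equation}\label{right}
W\gs0,\qquad\Omega+\sqrt{1-\epsilon^2}\,Z\gs\epsilon U\quad\text{for all }\epsilon\in[0,1].
\end{equation}

\subsection{Comparison with the hyperbolic heat kernel}

\begin{proof}[Proof of Theorem \ref{thm-mono}]
By \eqref{right} with $\epsilon=1$, the function $\Omega(\xi,\tau)-\Omega(1-\xi,\tau)$ is nonnegative at $\xi=1$. It vanishes at $\xi=\frac12$ and tends to $0$ as $\tau\to-\infty$. By the maximum principle it is nonnegative for $\frac12\ls\xi\ls1$. Therefore
\begin{equation}\label{flux}
\Omega_\xi(\tfrac12,\tau)\gs0.
\end{equation}

Next we construct the model solution. The function
\[
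\Theta(\lambda)=\Big(1+\frac\rho{i\lambda}\Big)\varpi(\lambda)=\frac{\Gamma(\rho+1+i\lambda)\,\Gamma(\rho-i\lambda)}{\Gamma(1+i\lambda)\,\Gamma(-i\lambda)}
\]
is holomorphic for $-\rho<{\rm Im}\,\lambda<1+\rho$ and satisfies $\Theta(i-\lambda)=\Theta(\lambda)$. By Stirling's formula, $\Theta(\lambda+i\xi)\sim|\lambda|^{2\rho}$ as $\lambda\to\pm\infty$, uniformly for $\xi\in[0,1]$. Define
\[
\Omega^*(\xi,\tau)=\frac{t^{1/2}}2\int_\R e^{-t(\lambda-i\xi)^2}\Theta(\lambda)\,d\lambda=\frac{t^{1/2}}2\int_\R e^{-t\lambda^2}\Theta(\lambda+i\xi)\,d\lambda.
\]
The first expression shows that $\Omega^*$ is a real solution of the heat equation, and that at $\xi=0$
\[
\Omega^*=t^{1/2}e^{\rho^2t}h(t),\qquad\Omega^*_\xi=mt\,\Omega^*.
\]
The second shows that $\Omega^*(1-\xi,\tau)=\Omega^*(\xi,\tau)$. It also shows that, as $t\to0$, we have $\Omega^*\sim ct^{-\rho}$ with $c>0$ and $\Omega^*_\xi=O(t^{-\rho})$, uniformly in $\xi$. By the maximum principle, $\Omega^*>0$ on the whole strip.

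Let $\phi=\Omega/\Omega^*$, $\psi=\phi_\xi$ and $b=2\Omega^*_\xi/\Omega^*$. Then
\[
\phi_\tau=\psi_\xi+b\psi,\qquad\psi_\tau=(\psi_\xi+b\psi)_\xi.
\]
By \eqref{left}, \eqref{flux} and the symmetry of $\Omega^*$, we have $\psi=0$ at $\xi=0$ and $\psi\gs0$ at $\xi=\frac12$. The equation for $\psi$ is in divergence form, so Kato's inequality shows that $\int_0^{1/2}\psi_-\,d\xi$ is nonincreasing in $\tau$. This integral tends to $0$ as $\tau\to-\infty$. Hence $\psi\gs0$ for $0\ls\xi\ls\frac12$, and
\[
\phi_\tau(0,\tau)=\psi_\xi(0,\tau)\gs0.
\]
As $\phi(0,\tau)=M(t)/h(t)$, we have proved that
\begin{equation}\label{qlower}
q\gs h'/h.
\end{equation}
The choice $u_0=H_\epsilon(\cdot,y)$, $\varphi=H_\epsilon(\cdot,x)$ gives $M(t)=H_{t+2\epsilon}(x,y)$. Letting $\epsilon\to0$ proves the monotonicity.

It remains to estimate $h'/h$. Let $\langle\cdot\rangle$ be the mean with respect to $e^{-t\lambda^2}\varpi(\lambda)\,d\lambda$. Integration by parts gives
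\[
-h'/h=\rho^2+\frac{1+\langle\lambda\varpi'/\varpi\rangle}{2t}.
\]
By the product formula for $\Gamma$,
\[
\frac{\lambda\varpi'}{\varpi}=2+\int_1^\rho\sum_{j\gs0}\frac{4\lambda^2(j+x)}{((j+x)^2+\lambda^2)^2}\,dx.
\]
This is at most $2$ if $\rho\ls1$. For $x\gs1$ the sum is at most $2$, by the telescoping estimate used for Mathieu's inequality:
\[
\frac{2z}{(z^2+\lambda^2)^2}\ls\frac1{z(z-1)+\lambda^2}-\frac1{z(z+1)+\lambda^2},\qquad z\gs1.
\]
Hence $\lambda\varpi'/\varpi\ls\max\{2,N-1\}$, and \eqref{mono} follows.
\end{proof}

\subsection{A gradient estimate}
We recall the Dirichlet-to-Neumann formula for the strip. For $b>0$ let
\[
\Pi(b)=2\sum_{j\gs1}(-1)^{j+1}j^2\pi^2e^{-j^2\pi^2b},\qquad\Pi_0(b)=2\sum_{j\gs1}j^2\pi^2e^{-j^2\pi^2b},
\]
with $\Pi=0$ on $(-\infty,0]$. Define
\[
\M g(\tau)=g(\tau)+\int_0^\infty\big(g(\tau)-g(\tau-b)\big)\Pi_0(b)\,db.
\]
On $e^{\kappa^2\tau}$, the operators $\M$ and $\Pi*$ act as multiplication by $\kappa\coth\kappa$ and $\kappa/\sinh\kappa$. A smooth solution $\Phi$ on the strip which is bounded as $\tau\to-\infty$ satisfies
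\[
-\Phi_\xi(0,\cdot)=\M\Phi(0,\cdot)-\Pi*\Phi(1,\cdot).
\]

Since $\kappa/\sinh\kappa=\prod_{j\gs1}(1+\kappa^2/j^2\pi^2)^{-1}$, the function $\Pi$ is a convolution of exponential densities. So $\Pi$ is positive and log-concave on $(0,\infty)$, and $\Pi'/\Pi\gs-\pi^2$. Moreover,
\begin{equation}\label{kernels}
\Pi(b)\ls\Pi_0(b)\ls\frac{b^{-3/2}}{2\sqrt\pi}.
\end{equation}
For $b\gs2$ the last inequality is clear from the series. For $b\ls2$ it follows from Poisson summation, which gives $2\sqrt\pi\,b^{3/2}\Pi_0=\sum_{j\in\mathbb Z}(1-2j^2/b)e^{-j^2/b}$.

Fix a time $t$ and take $e=-\nabla u(t)/|\nabla u(t)|$, with $e=0$ where $\nabla u(t)=0$. Apply the Dirichlet-to-Neumann formula to $\Omega+\sqrt{1-\epsilon^2}Z$. By \eqref{left} and \eqref{right},
\begin{equation}\label{dn}
\sqrt{1-\epsilon^2}\;2tp\ls mt+\frac{\M U}U-\epsilon\,\frac{\Pi*U}U,\qquad\epsilon\in[0,1].
\end{equation}

\begin{lem}\label{lem-wedge}
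For all $t>0$,
\[
2tp\ls mt+\tfrac12+\sqrt{4t^2(q+\rho^2)+6t+\pi^2},
\]
and the radicand is nonnegative.
\end{lem}

\begin{proof}
Let $r=\Pi'/\Pi$. We claim that
\begin{equation}\label{theta}
3+2b\,r(b)\ls\tfrac12+\sqrt{r(b)+\pi^2},\qquad b>0.
\end{equation}
Poisson summation gives $2\sqrt\pi\,\Pi(b)=b^{-5/2}e^{-1/(4b)}S(b)$, where
\[
S(b)=1-2b+\sum_{j=3,5,\dots}(j^2-2b)e^{-(j^2-1)/(4b)}.
\]
For $b\ls\frac15$, the last sum is positive and its derivative lies in $[0,0.03]$. Thus $\delta:=-S'/S$ lies in $[0,\frac{10}3]$. With $\omega=1/(2b)\gs\frac52$ we have $r=\omega^2-5\omega-\delta$. Therefore
\[
\tfrac52+2br=\omega-\tfrac52-\delta/\omega\ls\omega-\tfrac52=\sqrt{r+\tfrac{25}4+\delta}\ls\sqrt{r+\pi^2}.
\]
For $b\gs\frac15$, log-concavity gives $r(b)\ls r(\frac15)\ls-\frac{25}4$, so $3+2br\ls\frac12$. This proves \eqref{theta}.

Taking Laplace transforms, one checks that $\M\Pi=3\Pi+2b\Pi'$. By \eqref{left} and \eqref{right}, the function $G=2tU$ equals $\Pi*W(1,\cdot)$, where $W(1,\cdot)\gs0$. So $G'/G$ and $\M G/G$ are the means of $r$ and of $3+2br$ with respect to the same probability measure. By \eqref{theta} and Jensen's inequality,
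\[
\M G/G\ls\tfrac12+\sqrt{G'/G+\pi^2}.
\]
Since $t$ increases with $\tau$, we have $\M U/U\ls\M G/G$. Finally $G'/G=4t^2(q+\rho^2)+6t$. The lemma follows from \eqref{dn} with $\epsilon=0$.
\end{proof}

\section{Global Li--Yau estimates}

Lemma \ref{lem-wedge} already has the optimal large-time constant. To obtain the term $\nu/(2t)$ uniformly in $\beta$, we need two more lemmas.

The first is a slightly weakened form of the inequality of Bakry--Bolley--Gentil \cite{bbg17}. We include their argument, which extends \cite{bl06}. Let $g(\sigma)=\sqrt{1+\sigma}$ for $\sigma\gs0$ and $g(\sigma)=1+\sigma/3$ for $\sigma\ls0$.

\begin{lem}\label{lem-bbg}
Fix $T>0$. Let $\psi_s=H_{T-s}\varphi$, $q=q(T)$ and $\omega=K^2+4Kq/N$. Then, for $0<s\ls T$,
\[
I(s):=\frac1{M(T)}\int\psi_s\frac{|\nabla u(s)|^2}{u(s)}\,d\mu\ls q+\frac{NK}2+\frac N{2s}\,g(\omega s^2).
\]
\end{lem}

\begin{proof}
We replace $u$ by $u+\delta$ and let $\delta\to0$ at the end. Then $\ln u$ is a test function plus a constant. The integrals $\int\psi_su\,d\mu$ and $\int\psi_s\Delta u\,d\mu$ do not depend on $s$. Apply \eqref{boch} with $v=\ln u$ and $c=-\Delta v/N$, tested with $\psi_su$. Together with the Cauchy--Schwarz inequality, this gives
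\[
I'\ls2KI-\frac2{NM(T)}\int\psi_su\,(\Delta\ln u)^2\,d\mu\ls2KI-\frac2N(I-q)^2.
\]
Hence $J=\frac2N(I-q)-K$ satisfies $J'\ls\omega-J^2$ on $[0,T]$. By Riccati comparison, $\omega s^2>-\pi^2$ and $J(s)\ls\sqrt\omega\coth(\sqrt\omega s)$. It remains to use $x\coth x\ls\sqrt{1+x^2}$, and $x\cot x\ls1-x^2/3$ for $0<x<\pi$.
\end{proof}

The second lemma is a lower bound for the second time derivative. Its proof is an argument of Cram\'er--Rao type.

\begin{lem}\label{lem-semi}
For all $T>0$,
\[
-Tq'(T)\ls4\Big(q(T)+\frac{NK}4\Big)_++\frac{NK}4+\frac{3N}{2T}.
\]
\end{lem}

\begin{proof}
Let $\psi=\psi_s$ be as above. Put $\tilde u=u+\delta$, $r=u_t/\tilde u$ and
\[
L(s)=\int\psi\big(u_{tt}-u_t^2/\tilde u\big)\,d\mu.
\]
We have $(\partial_t-\Delta)(u_t^2/\tilde u)=-2\tilde u|\nabla r|^2$ and $u_{tt}-u_t^2/\tilde u=\Delta(r\tilde u)-r\Delta u$. Therefore
\[
L'=2\int\psi\tilde u|\nabla r|^2\,d\mu,\qquad L=\int\ip{\nabla r}{\psi\nabla u-\tilde u\nabla\psi}\,d\mu.
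\]
It follows that $L^2\ls\frac12L'A_\delta$, where
\[
A_\delta(s)=\int\psi\frac{|\nabla u|^2}{\tilde u}\,d\mu+\int\tilde u\frac{|\nabla\psi|^2}\psi\,d\mu+2M'(T).
\]
Let $\ell(s)=3(s/T)^2-2(s/T)^3$. Then $(\ell^2L)'\gs-\frac12\ell'^2A_\delta$, and hence
\[
L(T)\gs-\frac12\int_0^T\ell'^2A_\delta\,ds.
\]
By the Cauchy--Schwarz inequality, $L(T)\ls M''-M'^2/(M+\delta\|\varphi\|_1)$ at time $T$. The right-hand side tends to $Mq'$ as $\delta\to0$. Integrating the global form of Theorem \ref{thm-zz} over $X$ shows that $\int|\nabla\psi|^2/\psi\,d\mu=O(1/(T-s))$. So we may let $\delta\to0$ in the integral as well.

Now apply Lemma \ref{lem-bbg} twice, the second time with $u_0$ and $\varphi$ interchanged. This interchange does not affect $M$. With $\chi=(q(T)+NK/4)_+^{1/2}$ we obtain
\[
\frac{A_0(s)}{M(T)}\ls4\chi^2+2\sqrt{NK}\,\chi+\frac{NT}{2s(T-s)}.
\]
Since $\int_0^T\ell'^2ds=\frac6{5T}$ and $\int_0^T\frac{T\ell'^2}{s(T-s)}ds=\frac6{T^2}$, we conclude that
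\[
-Tq'(T)\ls\frac{12}5\chi^2+\frac65\sqrt{NK}\,\chi+\frac{3N}{2T}\ls4\chi^2+\frac{NK}4+\frac{3N}{2T}.\qedhere
\]
\end{proof}

For a positive function $u$, put
\[
\Q(u)=\beta\frac{|\nabla u|^2}u-\partial_tu.
\]
As observed in \cite{yz18a}, this expression is subadditive and positively homogeneous in $u$.

\begin{prop}\label{prop-global}
For all $y\in X$, $t>0$ and $\beta\in[0,1)$,
\[
\Q\big(H_t(\cdot,y)\big)\ls\Big(\frac{\rho^2}{1-\beta}+\frac\nu{2t}\Big)H_t(\cdot,y)\qquad\mu\text{-a.e.}
\]
\end{prop}

\begin{proof}
Fix $T>0$, and evaluate $p$ and $q$ at $T$. Put
\[
P=2Tp,\qquad a=mT,\qquad Y=\sqrt{4T^2(q+\rho^2)+2\nu T}.
\]
The radicand is nonnegative by \eqref{qlower} and \eqref{mono}. We shall prove that
\begin{equation}\label{goal}
P\ls a+Y.
\end{equation}

\smallskip
\emph{Case 1: $2(\nu-3)T\gs Y+10$.}
The radicand in Lemma \ref{lem-wedge} equals $Y^2-2(\nu-3)T+\pi^2$, which is less than $Y^2-Y$. Since it is nonnegative, $Y>1$, and its square root is at most $Y-\frac12$. This gives \eqref{goal}.

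\smallskip
\emph{Case 2: $2(\nu-3)T<Y+10$ and $Y+a\ls2\nu$.}
Let $\eta=Y^2-2\nu T+mT^2$. Since $p^2\ls I(T)$, Lemma \ref{lem-bbg} gives
\[
P^2\ls Y^2-2\nu T+a^2+2mT^2+2NT\,g(m\eta/N).
\]
So it suffices to show that
\begin{equation}\label{case2}
N\,g(m\eta/N)\ls\nu+m(Y-T).
\end{equation}
If $Y<T$, then $T<1$ and $\eta\ls Y^2-\nu T\ls3(Y-T)<0$, which gives \eqref{case2}. If $Y\gs T$, we use the identity
\[
N\eta-2\nu(Y-T)-m(Y-T)^2=(Y+a)(Y+a-2\nu).
\]
Its right-hand side is nonpositive. Hence $N^2+Nm\eta_+\ls(\nu+m(Y-T))^2$, and \eqref{case2} follows again.

\smallskip
\emph{Case 3: $2(\nu-3)T<Y+10$ and $Y+a>2\nu$.}
Let $c=(\nu-1)T$. Since $\nu\gs12$, we have $c<\frac{11}{18}(Y+10)$ and $Y+c>24$. Consequently
\begin{equation}\label{numbers}
Y>11,\qquad a\ls c<\tfrac76Y,\qquad T\ls c/11.
\end{equation}
Let $r(\tau)=U'/U=4t^2(q(t)+\rho^2)+2t$, and let $\tau_0=-1/(4T)$. Then $r(\tau_0)=Y^2-2c$, and we denote this number by $\kappa^2$. By \eqref{numbers},
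\[
\sigma:=\kappa^2-8T\gs Y^2-\tfrac{35}{11}Y\gs0.71\,Y^2.
\]
In particular $\kappa\gs0.84\,Y$.

Consider a time $\tau\ls\tau_0$ at which $r\gs\kappa^2$. There $4t^2(q+NK/4)=r-2t+mt^2\gs0$, and Lemma \ref{lem-semi} gives
\[
-r'=4t\big(-4t^3q'-2r+2t\big)\ls4t\big(2r+m(m+5)t^2+6mt\big)\ls8T(r-\kappa^2)+\Lambda.
\]
Here, by \eqref{numbers},
\[
\Lambda:=4T\big(2\kappa^2+\tfrac{16}{11}c^2+6c\big)=4T\big(2Y^2+2c+\tfrac{16}{11}c^2\big)\ls17\,TY^2.
\]
Gronwall's inequality yields $r(\tau_0-b)\ls\kappa^2+\Lambda b\,e^{8Tb}$ for all $b>0$. Integrating, and using $e^{-x}\gs1-x$, we get
\[
\frac{U(\tau_0-b)}{U(\tau_0)}\gs e^{-\kappa^2b}-\frac\Lambda2\,b^2e^{-\sigma b}.
\]
We insert this in \eqref{dn}. By \eqref{kernels}, the second term contributes at most
\[
\Lambda\int_0^\infty b^2e^{-\sigma b}\,\Pi_0(b)\,db\ls\frac\Lambda{4\sigma^{3/2}}\ls\frac{7.2\,T}Y\ls\frac{2c}{3Y}.
\]
Thus, with $a'=a+2c/(3Y)$, we have for all $\epsilon\in[0,1]$
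\[
\sqrt{1-\epsilon^2}\,P+\epsilon\,\frac\kappa{\sinh\kappa}\ls a'+\kappa\coth\kappa.
\]
Maximizing over $\epsilon$ gives
\[
P^2\ls a'^2+2a'\kappa\coth\kappa+\kappa^2\ls(\kappa+a'\coth\kappa)^2.
\]
Since $a'\ls2c$ and $\kappa\gs0.84\,Y>9$, we have $a'(\coth\kappa-1)\ls6ce^{-2\kappa}\ls c/(3Y)$. Finally $Y-\kappa=2c/(Y+\kappa)\gs c/Y$. Hence
\[
P\ls\kappa+a+c/Y\ls a+Y,
\]
and \eqref{goal} is proved in all cases.

\smallskip
Inequality \eqref{goal} says that $p\ls\rho+\sqrt{q+\rho^2+\nu/(2T)}$. By Young's inequality,
\[
\beta p^2-q\ls\gamma:=\frac{\rho^2}{1-\beta}+\frac\nu{2T}.
\]
So for every $\lambda\in\R$ and every $\varphi\in\A_+$, at time $T$,
\[
\int\varphi\big(2\beta\lambda|\nabla u|-\beta\lambda^2u-\partial_tu-\gamma u\big)\,d\mu\ls0.
\]
By the density of $\A_+$, the expression in parentheses is nonpositive a.e. Taking the supremum over rational $\lambda$ gives $\Q(u)\ls\gamma u$. Now take $u_0=H_\epsilon(\cdot,y)$ and $T=t-\epsilon$, and let $\epsilon\to0$.
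\end{proof}

\section{Local Li--Yau estimates}

We return to an arbitrary $K>0$. Theorem \ref{thm-mono}, Lemma \ref{lem-semi} and Proposition \ref{prop-global} carry over by scaling. The next result localizes any Li--Yau inequality for the heat kernel.

\begin{prop}\label{prop-local}
There are constants $c_N,C_N>0$ with the following property. Let $\beta\in[0,1)$, and let $\gamma\gs0$ be a continuous function on $(0,\infty)$ such that
\[
\Q(H_t(\cdot,y))\ls\gamma(t)H_t(\cdot,y)\qquad\text{for all }y\in X,\ t>0.
\]
Put $T_1=c_N(1-\beta)\big(\frac{\sqrt K}R+\frac1{R^2}\big)^{-1}$. Then every positive locally weak solution on $B_{2R}\times(0,T_*)$ satisfies
\[
\beta|\nabla f|^2-\partial_tf\ls\gamma(t)+\frac{C_N}t\,e^{-R^2/(400t)}
\]
a.e.\ on $B_R\times(0,\min\{T_1,T_*\})$.
\end{prop}

\begin{proof}
Fix $x_0\in B_R$ and $T<\min\{T_1,T_*\}$. Let $B=B_{R/2}(x_0)$, and let $B^i=B_{iR/100}(x_0)$ for $i=1,2,3$. It suffices to prove the estimate on $B^1\times(T/2,T)$. After an arbitrarily small translation in time, we may assume that $u$ is a solution near $\overline B\times[0,T]$. For $t\ls T$ we have
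\begin{equation}\label{small}
t\ls c_N(1-\beta)R^2,\qquad Kt^2\ls c_N^2(1-\beta)^2R^2.
\end{equation}
The constant $c_N$ is taken small in what follows.

\smallskip
\emph{Step 1: if $t\ls T$, then $\Q(H_t(\cdot,y))\ls0$ a.e.\ outside $B_{R/100}(y)$.}

We first bound $q(t)=\partial_t\ln H_t(x,y)$ from below. An estimate of this kind also appears in \cite[Lemma 4.5]{by26}. Let $Q=q+NK/2+3N/t$. By Theorem \ref{thm-mono}, $Q\gs NK/4+3N/(2t)$. Lemma \ref{lem-semi} applies to $H_{t+2\epsilon}(x,y)$, and in the limit to $H_t(x,y)$. It gives $-tQ'\ls7Q$, so $t^7Q$ is nondecreasing. Together with \eqref{gauss}, this yields
\[
2^6\,t\,Q(t)\gs\ln\frac{H_t(x,y)}{H_{t/2}(x,y)}\gs\frac{d^2(x,y)}{15t}-C(1+Kt).
\]
By \eqref{small}, $q\gs R^2/(Ct^2)$ whenever $d(x,y)\gs R/100$.

Let $\beta'=(1+\beta)/2$. We apply Proposition \ref{prop-global} with $\beta'$ and use \eqref{small} again:
\[
\frac{\Q(H_t)}{H_t}=\frac\beta{\beta'}\cdot\frac{\mathcal Q_{\beta'}(H_t)}{H_t}-\frac{1-\beta}{1+\beta}\,q\ls\frac{2\rho^2}{1-\beta}+\frac\nu{2t}-\frac{(1-\beta)R^2}{2Ct^2}\ls0.
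\]

\smallskip
\emph{Step 2: comparison with the Dirichlet heat kernel $H^B_t$ of $B$.}

Let $x,y\in B^3$ and $t\ls T$. By the Dynkin--Hunt formula,
\[
0\ls H_t(x,y)-H^B_t(x,y)\ls\sup\{H_s(z,y):\ z\notin B,\ s\ls t\}.
\]
Here $d(z,y)\gs0.47R$, while $d(x,y)\ls0.06R$. So \eqref{gauss}, the Bishop--Gromov inequality and \eqref{small} give
\begin{equation}\label{dirichlet}
(1-\varepsilon)H_t(x,y)\ls H^B_t(x,y)\ls H_t(x,y),\qquad\varepsilon:=Ce^{-R^2/(100T)}\ls\tfrac12.
\end{equation}

\smallskip
\emph{Step 3: approximation of $u$ by potentials.}

Let $A=B^3\setminus B^2$. For $j\in\mathbb N$, let $w_j$ be the solution in $B$, with zero Dirichlet data, of
\[
\partial_tw_j=\Delta w_j+j\mathbf 1_A(u-w_j),\qquad w_j(0)=u(0)\mathbf 1_{B^3}.
\]
The comparison principle gives $0\ls w_j\ls u$. Hence the source $g_j=j\mathbf 1_A(u-w_j)$ is nonnegative.

Let $\chi$ be a Lipschitz function with compact support in $B^3$ and equal to $1$ on $B^2$. The function $\zeta_j=u-w_j$ solves $\partial_t\zeta_j=\Delta\zeta_j-j\mathbf 1_A\zeta_j$, and $\chi\zeta_j(0)=0$. Testing with $\chi^2\zeta_j$ gives, for $t\ls T$,
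\[
\frac12\int\chi^2\zeta_j^2(t)+\int_0^t\!\!\int|\nabla(\chi\zeta_j)|^2+j\int_0^t\!\!\int_A\chi^2\zeta_j^2=\int_0^t\!\!\int_A|\nabla\chi|^2\zeta_j^2.
\]
The right-hand side is bounded, so $\chi\zeta_j\to0$ in $L^2(A\times(0,T))$. Since $\nabla\chi=0$ a.e.\ on $\{\chi=0\}$, bounded convergence then shows that the right-hand side tends to $0$. Thus $w_j\to u$ and $\nabla w_j\to\nabla u$ in $L^2(B^2\times(0,T))$.

\smallskip
\emph{Step 4: the estimate for $w_j$.}

Define
\[
\bar w_j(t)=H_tw_j(0)+\int_0^tH_{t-s}\,g_j(s)\,ds.
\]
By Duhamel's formula, $w_j$ is given by the same expression with $H^B$ in place of $H$. So \eqref{dirichlet} shows that
\[
z_j:=w_j-(1-\varepsilon)\bar w_j\quad\text{satisfies}\quad0\ls z_j\ls\varepsilon\bar w_j\ls2\varepsilon w_j\quad\text{on }B^3.
\]
The hypothesis, Step 1 and the subadditivity of $\Q$ give $\Q(\bar w_j)\ls\gamma(t)\bar w_j$ on $B^1$. The differentiation under the integral is justified by the Gaussian bounds of Section 2.

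The function $z_j$ solves the heat equation on $B^2\times(0,T)$. We apply Theorem \ref{thm-zz} with $1/\alpha=\max\{\beta,\frac12\}$ to $z_j+\delta$, and let $\delta\to0$. By \eqref{small}, on $B^1\times(T/2,T)$,
\[
\Q(z_j)\ls C\Big(\frac1T+\frac{K+R^{-2}}{1-\beta}\Big)z_j\ls\frac{CR^2}{T^2}\,z_j.
\]
Using subadditivity once more,
\[
\Q(w_j)\ls(1-\varepsilon)\Q(\bar w_j)+\Q(z_j)\ls\Big(\gamma(t)+\frac{C\varepsilon R^2}{T^2}\Big)w_j.
\]
Test this inequality with a nonnegative Lipschitz function of compact support in $B^1\times(T/2,T)$, and move the time derivative onto the test function. By Step 3 and Fatou's lemma, the inequality passes to the limit $u$. Finally, $\varepsilon R^2/T^2\ls Ct^{-1}e^{-R^2/(400t)}$ for $T/2<t<T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $K>0$. By Proposition \ref{prop-global}, we may apply Proposition \ref{prop-local} with
\[
\gamma(t)=\frac{\rho^2}{1-\beta}+\frac\nu{2t}.
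\]
Since $t^{-1}e^{-R^2/(400t)}\ls400/R^2$, this proves \eqref{main} for $t<T_1$. For a later time, move the origin of time so that it lies in $(T_1/2,T_1)$. The term $\nu/(2t)$ is then replaced by at most $\nu/T_1$, which has the form of the last term in \eqref{main}. The case $K=0$ follows by letting $K\to0$.
\end{proof}

\begin{rem}
When $Kt$ is small, Lemma \ref{lem-bbg} or the global form of Theorem \ref{thm-zz} may give a smaller $\gamma(t)$. Proposition \ref{prop-local} localizes these bounds too, with their leading terms unchanged.
\end{rem}

\section{Failure of the pointwise comparison}

In this section $N=n\gs3$ is an integer, $m=n-1$ and $\rho=m/2$. For $\Sigma=\R^m$ or $\Sigma=S^m$, let $M_\Sigma=(0,\infty)\times\Sigma$ with the metric $z^{-2}(dz^2+g_\Sigma)$. The first of these manifolds is $\Hy^n$. The second is the manifold $M$ of Theorem \ref{thm-counter}. It is a complete warped product, and its sectional curvatures lie between $-1$ and $z^2-1$.

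Fix $\theta,\theta'\in\Sigma$ at distance $\pi$. Let $H^\Sigma_a$ be the heat kernel of $\Sigma$ at $(\theta,\theta')$, and put
\[
F_\Sigma(\zeta)=\frac{4^{-\zeta}}{\Gamma(\zeta)}\int_0^\infty a^{-\zeta-1}H^\Sigma_a\,da,\qquad{\rm Re}\,\zeta>0.
\]

\begin{lem}\label{lem-asym}
Let $f=\ln H_t((z,\theta),(z',\theta'))$ on $M_\Sigma$. Let $p=z\partial_zf$ and $q=\partial_tf$, both evaluated at $z=z'=e^{-kt}$. As $t\to\infty$, uniformly for $k$ in compact subsets of $(0,\infty)$, we have $p=\rho+k+O(t^{-1})$ and
\[
(p-\rho)^2-\rho^2-q=\frac1{2t}-\frac{(\ln F_\Sigma)''(k)}{4t^2}+O(t^{-3}).
\]
\end{lem}

\begin{proof}
The Laplacian is $z^2\partial_z^2-(m-1)z\partial_z+z^2\Delta_\Sigma$. On the part of the spectrum where $-\Delta_\Sigma=\lambda^2$, the kernel of $(\zeta^2-\rho^2-\Delta)^{-1}$ is $(zz')^\rho I_\zeta(\lambda z)K_\zeta(\lambda z')$ for $z\ls z'$. By the product formula \cite[6.653]{gr07}, the full resolvent kernel is
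\[
G_\zeta=(zz')^\rho\int_0^\infty H^\Sigma_a\,e^{-(z^2+z'^2)/(4a)}\,I_\zeta\Big(\frac{zz'}{2a}\Big)\frac{da}{2a}.
\]
Insert Poisson's integral
\[
I_\zeta(x)=\frac{(x/2)^\zeta}{\sqrt\pi\,\Gamma(\zeta+\frac12)}\int_{-1}^1(1-\omega^2)^{\zeta-\frac12}e^{x\omega}\,d\omega.
\]
The resulting factor $e^{-(z^2+z'^2-2\omega zz')/(4a)}$ differs from $1$ by at most $(z+z')^2/a$. Its derivative by $z\partial_z$ obeys the same bound. Hence, locally uniformly in ${\rm Re}\,\zeta>0$,
\[
2\zeta G_\zeta=(zz')^{\rho+\zeta}\big(F_\Sigma(\zeta)+E\big),\qquad|E|+|z\partial_zE|\ls Ce^{C|{\rm Im}\,\zeta|}(z+z')^2.
\]
The spectrum of $\Delta+\rho^2$ lies in $(-\infty,0]$, so
\[
H_t=\frac{e^{-\rho^2t}}{2\pi i}\int_{k+i\R}e^{t\zeta^2}\,2\zeta G_\zeta\,d\zeta.
\]
At $z=z'=e^{-kt}$ and $\zeta=k+i\eta$ we have $e^{t\zeta^2}(zz')^\zeta=e^{-tk^2-t\eta^2}$. Let $\langle\cdot\rangle$ be the mean with respect to the complex weight $e^{-t\eta^2}F_\Sigma(k+i\eta)\,d\eta$. Up to exponentially small errors,
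\[
p=\rho+\langle\zeta\rangle,\qquad q=-\rho^2+\langle\zeta^2\rangle.
\]
Taylor expansion of $F=F_\Sigma$ at $k$ gives
\[
\langle i\eta\rangle=-\frac{F'}{2tF}+O(t^{-2}),\qquad\langle\eta^2\rangle=\frac1{2t}-\frac{F''}{4t^2F}+O(t^{-3}).
\]
Since $\langle\zeta\rangle^2-\langle\zeta^2\rangle=\langle i\eta\rangle^2+\langle\eta^2\rangle$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
We have $H_a^{\R^m}=(4\pi a)^{-m/2}e^{-\pi^2/(4a)}$. At antipodal points of the sphere, $H^{S^m}_a$ is comparable to $a^{-m+1/2}e^{-\pi^2/(4a)}$ for $a\ls1$ by \cite{nss19}, and it is bounded for $a\gs1$. Hence, as $k\to\infty$,
\[
\ln\frac{F_{S^m}(k)}{F_{\R^m}(k)}=\ln\frac{\Gamma(k+m-\frac12)}{\Gamma(k+\frac m2)}+O(1)=\frac{m-1}2\ln k+O(1).
\]
Since $m\gs2$, this function tends to $+\infty$ sublinearly. So it is not convex on any half-line, and there are arbitrarily large $k_0$ with
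\begin{equation}\label{concave}
(\ln F_{S^m})''(k_0)<(\ln F_{\R^m})''(k_0).
\end{equation}
Fix such a $k_0$. Let $p_0=\rho+k_0$ and $\beta=k_0/p_0$, so that $p_0=\rho/(1-\beta)$. For all real $p$ and $q$,
\begin{equation}\label{identity}
\beta p^2-q=\frac{\rho^2}{1-\beta}+\big[(p-\rho)^2-\rho^2-q\big]-(1-\beta)(p-p_0)^2.
\end{equation}

On $M$, Lemma \ref{lem-asym} and the intermediate value theorem give $k=k_0+O(1/t)$ for which $p=p_0$. Since $|\nabla f|\gs p$, we obtain
\[
\gamma_M(\beta,t)\gs\frac{\rho^2}{1-\beta}+\frac1{2t}-\frac{(\ln F_{S^m})''(k_0)}{4t^2}+O(t^{-3}).
\]

On $\Hy^n$ it suffices to consider the heat kernel \cite[Theorem 1.1]{yz18a}. We need only look at the distances $r$ from the pole at which
\[
\beta|\nabla f|^2-\partial_tf\gs\frac{\rho^2}{1-\beta}.
\]
The function $\beta x^2+\rho^2-(x-\rho)_+^2$ on $[0,\infty)$ tends to $-\infty$ at infinity. It attains its maximum $\rho^2/(1-\beta)$ only at $x=p_0$. So Corollary \ref{cor-global} shows that $|\nabla f|=p_0+o(1)$ at these distances, as $t\to\infty$. By \cite[Section 3]{yz18a},
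\[
\frac r{2t}\ls|\nabla f|\ls\frac r{2t}+\rho.
\]
Thus $r/(2t)$ stays in a compact subset of $(0,\infty)$.

In Lemma \ref{lem-asym} with $\Sigma=\R^m$, the two points are at distance $r=2kt+O(1)$, and $p=|\nabla f|\tanh(r/2)$. So the lemma covers these distances, $p$ differs from $|\nabla f|$ by an exponentially small amount, and $k\to k_0$. By \eqref{identity},
\[
\gamma_{\Hy^n}(\beta,t)\ls\frac{\rho^2}{1-\beta}+\frac1{2t}-\frac{(\ln F_{\R^m})''(k_0)}{4t^2}+o(t^{-2}).
\]
In view of \eqref{concave}, $\gamma_M(\beta,t)>\gamma_{\Hy^n}(\beta,t)$ for all large $t$.
\end{proof}

\end{document}
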